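\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{microtype}

\title{A Short Proof of the 5/3 Bound for Compatible Flips in Plane Spanning Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the 5/3 Bound for Compatible Flips}
\authorrunning{Claude}
\Copyright{}
\nolinenumbers
\hideLIPIcs

\newcommand{\Tin}{T_{\text{in}}}
\newcommand{\Ttar}{T_{\text{tar}}}

\begin{document}
\maketitle

\begin{abstract}
A compatible flip turns one plane spanning tree into another by exchanging two edges that do not cross. Aichholzer, Dorfer, and Vogtenhuber [GD~2025] proved that $\frac{5n}{3}-2$ such flips suffice between any two trees on $n$ points in convex position, and gave a finer bound in terms of the edges that the trees share. We give a short, self-contained proof of both statements. It uses no pairing of edges and no conflict graph. Instead, we sort the faces of the target tree in three ways and take the best of the three orders. The bounds improve slightly: trees that differ in $d$ edges are at most $d+\frac{2}{3}(n-2)$ compatible flips apart, and the diameter is at most $\frac{5n-11}{3}$.
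\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be the vertex set of a convex polygon with $n\geq 3$ vertices, labeled $1,\ldots,n$ along the boundary. Every graph in this paper has vertex set $S$, is drawn with straight edges, and is identified with its edge set. Two edges \emph{cross} if their endpoints are four distinct points that alternate along the boundary, and a graph without crossings is \emph{plane}. We write $H$ for the set of the $n$ \emph{convex hull edges} and call all other edges \emph{diagonals}. A convex hull edge crosses no edge.

\subparagraph*{Flip Graphs of Plane Spanning Trees.}
Two plane spanning trees $T$ and $T-e+f$ with $e\in T$ and $f\notin T$ are related by a \emph{flip}. The flip is \emph{compatible} if $e$ and $f$ do not cross, and it is a \emph{rotation} if they have a common endpoint. The \emph{(compatible) flip graph} joins two trees whenever they are related by a (compatible) flip, and its paths are the \emph{(compatible) flip sequences}.

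Given an initial tree $\Tin$ and a target tree $\Ttar$, the edges of $\Tin\cap\Ttar$ are called \emph{happy}. Throughout, $d=\lvert\Tin\setminus\Ttar\rvert$, while $b$ counts the happy convex hull edges and $c$ the happy diagonals. Thus $d+b+c=n-1$.

\subparagraph*{Connectedness and Diameter.}
Avis and Fukuda~\cite{AF} showed that the flip graph is connected with diameter at most $2n-4$, and Hernando et al.~\cite{HHMMN} gave a lower bound of $\lfloor\frac{3n}{2}\rfloor-5$. The upper bound dropped to $2n-\Omega(\log n)$ in~\cite{ABB}, to $2n-\Omega(\sqrt n)$ in~\cite{BGNP}, and to about $1.95n$ in~\cite{BMPW}. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} then reached $\frac{5n}{3}-3$, using flips that need not be compatible. The best known lower bound is $\frac{11n}{7}-o(n)$~\cite{BDKUV}. For compatible flips, Aichholzer, Dorfer, and Vogtenhuber~\cite[Theorem~3]{ADV} proved that there always is a sequence from $\Tin$ to $\Ttar$ of length at most
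\begin{equation}\label{eq:ADV}
\tfrac{5}{3}d+\tfrac{2}{3}b+c-\tfrac{1}{3}\;\leq\;\tfrac{5}{3}(n-1)-\tfrac{1}{3}.
\end{equation}

Their proof, the only one we are aware of, builds on~\cite{BKUV}. The edges of the two trees are paired via the gaps between consecutive points and classified as short, near, or wide. The pairs of near edges are split into three classes, each of which is shown to be acyclic in a conflict graph. One class consists of crossing pairs and has to be paired anew to make its flips compatible. Finally, the instance is cut along happy diagonals, and pieces in which the trees cover the whole boundary are treated separately.

\subparagraph*{Contribution and Outline.}
We prove~\eqref{eq:ADV}, in a slightly stronger form, from two elementary lemmas and without using any earlier result. Section~\ref{sec:connected} shows that we may pass through connected plane graphs instead of trees, so we never have to specify which edge is flipped to which. Section~\ref{sec:faces} gives three orders on the faces of a tree, which replace the conflict graph. Section~\ref{sec:bound} combines the two in a single construction that applies to every pair of trees. The results of~\cite{ADV} on rotations, on the happy edge property, and on algorithms are not treated here.

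Several ideas are borrowed. Parking edges on the convex hull is common to~\cite{ABB,BMPW,BGNP}. Cutting the boundary open into a line and saving flips on the largest of three classes is the plan of~\cite{BKUV}, although our classes are different. The idea that one extra convex hull edge makes room for compatible flips is from~\cite{ADV}. The correspondence between faces and missing convex hull edges is well known and also appears there.

\section{Flipping Through Connected Graphs}\label{sec:connected}

Our first lemma is the usual exchange argument for spanning trees. It is similar in spirit to the equivalence of token jumping and token addition and removal for independent sets~\cite{KMM}.

\begin{lemma}\label{lem:exchange}
Let $A_0,\ldots,A_m$ be connected graphs on $S$ such that $A_0$ and $A_m$ are plane spanning trees and $A_{i-1}\cup A_i$ is plane for $1\leq i\leq m$. Then there is a compatible flip sequence from $A_0$ to $A_m$ of length at most $\sum_{i=1}^m\lvert A_{i-1}\setminus A_i\rvert$.
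\end{lemma}

\begin{proof}
Suppose we have reached a spanning tree $T\subseteq A_{i-1}$. As long as $T$ has an edge $e\notin A_i$, replace $e$ by an edge of $A_i$ that joins the two components of $T-e$. Such an edge exists because $A_i$ is connected. All edges involved lie in the plane graph $A_{i-1}\cup A_i$, so each replacement is a compatible flip. After at most $\lvert A_{i-1}\setminus A_i\rvert$ flips, the tree is contained in $A_i$. For $i=m$ this means that it equals $A_m$.
\end{proof}

\section{Ordering the Faces of a Tree}\label{sec:faces}

Let $T$ be a plane spanning tree with $t$ convex hull edges. The $n-t$ edges of $H\setminus T$ are its \emph{holes}. The $n-1-t$ diagonals of $T$ cut the polygon into $n-t$ convex polygons, its \emph{faces}. Every face has a hole among its sides, since $T$ has no cycle, and every hole is a side of just one face. Hence every face has exactly one hole $g$. Its other sides form the path $P_T(g)$ that joins the endpoints of $g$ in $T$. A diagonal of $T$ lies on two of these paths and a convex hull edge of $T$ lies on one, so
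\begin{equation}\label{eq:sum}
\sum_{g\in H\setminus T}\lvert P_T(g)\rvert=2(n-1)-t.
\end{equation}
Each of the $n-t$ summands is at least $2$, which also gives $t\geq 2$.

The next lemma is the core of the proof. Its three orders are familiar traversals of the dual tree: one from the root downwards, and two post-orders.

\begin{lemma}\label{lem:orders}
There are linear orders $\prec_1,\prec_2,\prec_3$ on the faces of $T$ with the following property. For every face $F$ and every point $a\in S$ there is a $j\in\{1,2,3\}$ such that no edge from $a$ to a vertex of $F$ crosses a side of a face $F'\prec_j F$.
\end{lemma}

\begin{proof}
The \emph{span} of a face $F$ is the interval $I(F)=[\ell(F),r(F)]$ from its smallest to its largest vertex. The edge $\ell(F)r(F)$ is a side of $F$. Distinct faces have distinct spans, as otherwise both would lie on the same side of this edge and overlap. Since no side of a face cuts through a face, we also have:
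\begin{itemize}
\item[$(\ast)$] If $uv$ with $u<v$ is a side of some face, then every face with a vertex strictly between $u$ and $v$ has its span contained in $[u,v]$.
\end{itemize}
Let $\prec_1$ sort the faces by decreasing length of their span, with ties broken arbitrarily. Let $\prec_2$ sort them by increasing $r$, and $\prec_3$ by decreasing $\ell$, in both cases with the shorter span first in a tie. Given $F$ and $a$, choose
\[
j=1\ \text{ if } a\in I(F),\qquad j=2\ \text{ if } a>r(F),\qquad j=3\ \text{ if } a<\ell(F).
\]
Let $x$ be a vertex of $F$, and suppose that $xa$ crosses a side $uv$, $u<v$, of a face $F'\neq F$. We show that $F\prec_j F'$.

If $j=1$, then one of $u,v$ lies strictly between $x$ and $a$, and hence strictly between $\ell(F)$ and $r(F)$. By $(\ast)$ we get $I(F')\subsetneq I(F)$, so $F\prec_1 F'$.

If $j=2$, we use that $a$ or $x$ lies strictly between $u$ and $v$. In the first case, $r(F)<a<v\leq r(F')$. In the second case, $(\ast)$ gives $I(F)\subseteq[u,v]\subseteq I(F')$, so $I(F)\subsetneq I(F')$. In both cases $F\prec_2 F'$. The case $j=3$ is the mirror image.
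\end{proof}

\section{Bounding the Compatible Flip Distance}\label{sec:bound}

One way to get from $\Tin$ to $\Ttar$ is to fill all holes, remove the diagonals of $\Tin$ that are not happy, and add those of $\Ttar$. This costs $d$ flips, plus one for each hole common to both trees. We save flips by leaving some common holes open. The two endpoints of such a hole are kept connected first by their path in $\Tin$ and later by their path in $\Ttar$. Lemma~\ref{lem:orders} tells us in which order to switch the paths.

\begin{theorem}\label{thm:main}
For any two plane spanning trees $\Tin$ and $\Ttar$ on $n\geq3$ points in convex position, there is a compatible flip sequence from $\Tin$ to $\Ttar$ of length at most
\[
d+\tfrac{2}{3}(n-2)\;=\;\tfrac{5}{3}d+\tfrac{2}{3}b+\tfrac{2}{3}c-\tfrac{2}{3}.
\]
In particular, the bound~\eqref{eq:ADV} holds.
\end{theorem}

\begin{proof}
Let $K=H\setminus(\Tin\cup\Ttar)$ be the set of common holes. For $g\in K$, write $P(g)=P_{\Tin}(g)$ and $Q(g)=P_{\Ttar}(g)$, and let $F(g)$ be the face of $\Ttar$ with hole $g$. Let $K_2$ be the set of those $g\in K$ for which $P(g)$ has exactly two edges.

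\smallskip\noindent\textbf{Choosing the open holes.}
For $g\in K_2$, both edges of $P(g)$ join the middle vertex $a(g)$ of this path to a vertex of $F(g)$. Lemma~\ref{lem:orders}, applied to $\Ttar$, assigns an index $j$ to the face $F(g)$ and the point $a(g)$. Some index $j$ is shared by a set $X=\{g_1,\ldots,g_k\}\subseteq K_2$ with $k\geq\frac13\lvert K_2\rvert$. Number these holes such that $F(g_1)\prec_j\cdots\prec_j F(g_k)$. As the edges of $Q(g_p)$ are sides of $F(g_p)$,
\begin{equation}\label{eq:nocross}
\text{no edge of $Q(g_p)$ crosses an edge of $P(g_q)$ when $p<q$.}
\end{equation}

\smallskip\noindent\textbf{The intermediate graphs.}
Put $B=(\Tin\cap\Ttar)\cup(H\setminus X)$ and
\[
G_i=B\;\cup\;\bigcup_{p<i}Q(g_p)\;\cup\;\bigcup_{q>i}P(g_q)\qquad\text{for } 0\leq i\leq k.
\]
We check that Lemma~\ref{lem:exchange} applies to the sequence $\Tin,G_0,\ldots,G_k,\Ttar$. In $G_i$, the endpoints of every convex hull edge, except possibly $g_i$, are joined by a path. Hence $G_i$ is connected. The unions $\Tin\cup G_0\subseteq\Tin\cup H$ and $G_k\cup\Ttar\subseteq\Ttar\cup H$ are plane. For $1\leq i\leq k$, the union $G_{i-1}\cup G_i$ consists of $B$, the paths $Q(g_p)$ with $p<i$, and the paths $P(g_q)$ with $q\geq i$. An edge of $B$ crosses no edge of $\Tin\cup\Ttar\cup H$, and two edges of the same tree do not cross. So this union is plane by~\eqref{eq:nocross}.

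\smallskip\noindent\textbf{Counting the flips.}
An edge of $B$ lies in every $G_i$. Any other edge of the sequence belongs to exactly one of $\Tin$ and $\Ttar$, and accordingly occurs in an initial or in a final segment of the sequence. Thus every edge disappears at most once, and only if it is not in $\Ttar$. The edges that disappear therefore lie in $(\Tin\setminus\Ttar)\cup(K\setminus X)$. By Lemma~\ref{lem:exchange}, the number of flips is at most
\begin{equation}\label{eq:count}
d+\lvert K\rvert-k\;\leq\; d+\tfrac13\bigl(2\lvert K_2\rvert+3\lvert K\setminus K_2\rvert\bigr)\;\leq\; d+\tfrac13\sum_{g\in K}\lvert P(g)\rvert.
\end{equation}
By~\eqref{eq:sum} and $t\geq2$, the last sum is at most $2(n-2)$.
\end{proof}

Reading~\eqref{eq:count} more carefully gives two further bounds.

\begin{corollary}\label{cor:sharper}
The flip sequence of Theorem~\ref{thm:main} has length at most $\frac53d+\frac13b+\frac23c$, and also at most $\frac{5n-11}{3}$.
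\end{corollary}

\begin{proof}
Let $\Tin$ and $\Ttar$ have $t$ and $t'$ convex hull edges, respectively. The first bound follows from \eqref{eq:count}, \eqref{eq:sum}, and $t\geq b$. For the second, note that $t'-b$ holes of $\Tin$ belong to $\Ttar$ and hence not to $K$. Each of them contributes at least $2$ to~\eqref{eq:sum}. Since $d\leq n-1-b$ and $t,t'\geq2$, the right-hand side of~\eqref{eq:count} is at most
\[
n-1-b+\tfrac13\bigl(2(n-1)-t-2(t'-b)\bigr)=\tfrac13\bigl(5(n-1)-t-2t'-b\bigr)\leq\tfrac{5n-11}{3}.\qedhere
\]
\end{proof}

The second bound is slightly below the bound $\frac{5n}{3}-3$ of~\cite{BKUV} for unrestricted flips, so the additive loss for compatible flips in~\cite{ADV} is not needed. As in~\cite{ADV}, the sequence never removes a happy edge and uses only edges of $\Tin\cup\Ttar\cup H$.

\section{Conclusion}\label{sec:conclusion}

The $\frac53$ bound for compatible flips comes down to two facts. A common hole costs one flip if it is filled and none if it stays open. Among the common holes whose face in $\Tin$ is a triangle, a third can stay open. We close with two questions.

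\begin{enumerate}
\item Lemma~\ref{lem:orders} looks at only one of the two trees. Can orders that depend on both trees keep more holes open, and so narrow the gap between $\frac{11}{7}n$ and $\frac53n$?
\item Lemma~\ref{lem:exchange} gives no control over common endpoints of the exchanged edges. Can the three orders nevertheless be used to lower the bound $\frac74(n-1)$ of~\cite{ADV} for rotations?
\end{enumerate}

\end{document}
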